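\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{\textsc{\Large\textbf{A pressure-free proof of the geometric blow-up criterion
for 2-D ideal fluids with variable density}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
Fanelli proved that the breakdown of a regular solution to the planar non-homogeneous incompressible Euler
equations is detected by the derivative of the velocity along $X=\nabla^\perp\rho$, where $\rho$ is the density.
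We give a short proof of this theorem, for both subcritical and critical Besov regularity.
It is based on two transport equations, in which the pressure does not appear and the density is never a coefficient.
No estimate of the pressure and no logarithmic Besov space is needed.
The conclusion is also stronger: one integrability hypothesis is removed and, in the critical case,
the pointwise condition in time is replaced by an integral one.
}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q31 (primary); 35B44, 76B03 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize density-dependent Euler equations; blow-up criterion; transport estimates; critical Besov spaces.}

\section{Introduction}

The density $\rho$, the velocity $u$ and the pressure $\Pi$ of a planar ideal incompressible fluid obey the system
\begin{equation}\label{eq:E}
\left\{\begin{array}{l}
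\p_t\rho+u\cdot\nabla\rho=0\\[1ex]
\rho\,(\p_tu+u\cdot\nabla u)+\nabla\Pi=0\\[1ex]
\dive u=0\,,
\end{array}\right.
\qquad\qquad (t,x)\in\R_+\times\R^2\,,
\end{equation}
with $(\rho,u)_{|t=0}=(\rho_0,u_0)$. The vector field $X:=\nabla^\perp\rho=(-\p_2\rho,\p_1\rho)$ is tangent to the
level curves of the density. It was shown in \cite{F} that a regular solution survives as long as the directional
derivative
\[
\p_Xu:=(X\cdot\nabla)u
\]
stays under control. Our purpose is to give a simpler proof of that result.

\subsection{Local theory and earlier criteria}

We work under the first three assumptions of \cite{F}.
\begin{itemize}
\item[\bf (A1)] One has $p\in[2,\infty]$, $r\in[1,\infty]$, and either $s>1+2/p$ (\emph{subcritical case}),
or $s=1+2/p$ and $r=1$ (\emph{critical case}).
\item[\bf (A2)] One has $\dive u_0=0$ and $0<\rho_*\le\rho_0\le\rho^*$ for some constants $\rho_*$, $\rho^*$.
\item[\bf (A3)] One has $u_0\in L^2\cap B^s_{p,r}$ and $\nabla\rho_0\in B^{s-1}_{p,r}$.
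\end{itemize}
Local well-posedness is due to Danchin \cite{D} for $p<\infty$ and to Danchin and Fanelli \cite{DF} for $p=\infty$.
We use the version in \cite[Proposition 4.1]{BF}.

\begin{thm}\label{th:local}
Under {\bf (A1)--(A3)}, system \eqref{eq:E} has a unique maximal solution, defined on an interval $[0,T^*[\,$,
such that $\rho$ is continuous, $\rho_*\le\rho\le\rho^*$ and, for every $T<T^*$,
\[
u\in C^1([0,T];L^2),\qquad \nabla\Pi\in C([0,T];L^2),\qquad
(\nabla\rho,u,\nabla\Pi)\in C_{\rm w}\big([0,T];B^{s-1}_{p,r}\times B^s_{p,r}\times B^s_{p,r}\big).
\]
If $T^*<\infty$, then $\|\nabla\rho(t)\|_{B^{s-1}_{p,r}}+\|u(t)\|_{L^2\cap B^s_{p,r}}$ is unbounded on $[0,T^*[\,$.
\end{thm}

The last assertion is the usual consequence of the fact that the local existence time depends only on
$\rho_*$, $\rho^*$ and the size of the data. It is also a weak special case of \cite[Lemma 4.2]{BF}.

The continuation criteria of \cite{D,DF} involve both $\nabla u$ and $\nabla\Pi$. Bae, Lee and Shin \cite{BLS},
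and then Bravin and Fanelli \cite{BF}, showed that $\nabla u\in L^1([0,T^*[\,;L^\infty)$ is enough.
Fanelli \cite{F} replaced $\nabla u$ by $\p_Xu$, and later built a conditional Yudovich theory on the same
quantity \cite{F2}. More recently, Pan \cite{P} gave a criterion in terms of the $L^1_tL^\infty_x$ norm of
$\curl(\rho u)$, and blow-up of smooth solutions in finite time has been announced in \cite{Blow}.
Our proof relies on none of these criteria.

\subsection{Main results}

Here is the blow-up criterion.

\begin{thm}\label{th:main}
Assume {\bf (A1)--(A3)}, and suppose that the lifespan $T^*$ of the solution is finite.
\begin{itemize}
\item In the subcritical case, $\displaystyle\int_0^{T^*}\|\p_Xu\|_{L^\infty}\dd t=\infty$.
\item In the critical case, $\displaystyle\int_0^{T^*}\|\p_Xu\|_{B^0_{\infty,1}}\dd t=\infty$ and
$\displaystyle\limsup_{t\to T^*}\|\p_Xu(t)\|_{B^0_{\infty,1}}=\infty$.
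\end{itemize}
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1.3]{F}. There, one also assumes that $\nabla u_0\in L^{p_0}$ for some
$2<p_0<\infty$, and the conclusion in the critical case is the one on the upper limit.
\end{rmk}

We will prove the following continuation statement, which contains Theorems 1.7, 1.8 and 1.9 of \cite{F}.

\begin{thm}\label{th:cont}
Assume {\bf (A1)--(A3)}. Set $Z=L^\infty$ in the subcritical case and $Z=B^0_{\infty,1}$ in the critical case.
Let $T\le T^*$ be a finite time such that
\begin{equation}\label{eq:hyp}
K:=\int_0^T\|\p_Xu\|_Z\dd t<\infty\,.
\end{equation}
Then $\|\nabla\rho\|_{B^{s-1}_{p,r}}+\|u\|_{L^2\cap B^s_{p,r}}$ is bounded on $[0,T[\,$, and therefore $T<T^*$.
\end{thm}

The divergence of the two integrals in Theorem \ref{th:main} follows by taking $T=T^*$. If the upper limit were finite,
$\|\p_Xu\|_{B^0_{\infty,1}}$ would be bounded on some interval $[t_0,T^*[\,$, and Theorem \ref{th:cont}, applied with
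initial time $t_0$, would again give a contradiction.

\subsection{Ideas of the proof}

Our starting point comes from \cite{F}: the field $X$ and the function $\curl(\rho u)$ solve transport equations
without pressure (for the second one, \cite{F} refers to \cite{FGS}). We divide both unknowns by $\rho$.
With $\omega=\curl u$ and $D_t=\p_t+u\cdot\nabla$, the quantities
\[
Y:=\frac{X}{\rho}=\nabla^\perp\log\rho\qquad\mbox{and}\qquad \zeta:=\frac{\curl(\rho u)}{\rho}
\]
satisfy
\begin{equation}\label{eq:S}
D_tY=\p_Yu\,,\qquad\qquad D_t\zeta=u\cdot\p_Yu\,,\qquad\qquad \omega=\zeta-Y\cdot u\,.
\end{equation}
Together with the Biot--Savart law, this is a closed system. Three observations then give the theorem.

First, $u$ is of lower order than $\omega$, so the term $Y\cdot u$ can be absorbed. This bounds $\omega$ in $L^\infty$
directly, without the $L^{p_0}$ theory and the Helmholtz decomposition of $\rho u$ used in \cite{F}.

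Second, the same absorption works in $B^{s-1}_{p,r}$. Hence \eqref{eq:S} propagates the full regularity of the solution.
In \cite{F} this is done on the momentum equation, through elliptic estimates for $\nabla\Pi$
(in the critical case, through the Lipschitz criterion of \cite{BF}).

Third, once $\omega$ is bounded, $u$ is bounded in $B^1_{\infty,\infty}$, and so it is a multiplier of $B^0_{\infty,1}$.
The bound on $\omega$ appears in the subcritical part of \cite{F}, but is not used in the critical part.
Using it there reduces the estimate of $u\cdot\p_Xu$, for which \cite{F} develops interpolation inequalities in
logarithmic Besov spaces, to one line.

Both cases end with the linear inequality $U'\le CU$ for
\begin{equation}\label{eq:U}
U(t):=1+\int_0^t\|\nabla u\|_{L^\infty}\dd\tau\,.
\end{equation}
As in \cite{F}, and as for constant density, this last step uses a logarithmic argument of
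Beale--Kato--Majda type \cite{BKM} in the subcritical case, and Vishik's estimate \cite{V,HK} in the critical case.

\subsection*{Organisation of the paper}

Section \ref{s:tools} gathers standard facts on Besov spaces and linear transport equations.
Section \ref{s:sub} contains the bounds common to both cases and settles the subcritical one.
Section \ref{s:crit} treats the critical case.

\subsection*{Notation}

We set $v^\perp=(-v^2,v^1)$ and $\curl v=\p_1v^2-\p_2v^1$. If $u$ is Lipschitz and divergence-free and $f$ is only
bounded, $u\cdot\nabla f$ means $\sum_k\p_k(u^kf)$. We write $A\lesssim B$ for $A\le CB$. In Sections \ref{s:sub} and
\ref{s:crit}, the constant $C$ may depend on $(s,p,r)$, the initial data, $T$ and $K$, but not on $t\in[0,T[\,$.

\section{Tools}\label{s:tools}

Everything in this section is classical; our general reference is \cite[Chapters 2 and 3]{BCD}.

\subsection{Littlewood--Paley theory and the Biot--Savart law}

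Let $\chi$ be a smooth radial function, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$.
Put $S_j=\chi(2^{-j}D)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_{j+1}-S_j$. For $j\ge0$, the spectrum of
$\Delta_jf$ lies in $\{2^j\le|\xi|\le2^{j+2}\}$. The Besov norms are
\[
\|f\|_{B^\sigma_{p,r}}=\Big\|\big(2^{j\sigma}\|\Delta_jf\|_{L^p}\big)_{j\ge-1}\Big\|_{\ell^r}\,.
\]
We use freely Bernstein's inequality $\|\nabla^k\Delta_jf\|_{L^q}\lesssim2^{j(k+2/p-2/q)}\|\Delta_jf\|_{L^p}$, for $p\le q$,
and the embeddings $B^\sigma_{p,r}\hookrightarrow B^{\sigma-2/p}_{\infty,r}$ and
$W^{1,\infty}\hookrightarrow B^1_{\infty,\infty}\hookrightarrow B^0_{\infty,1}\hookrightarrow L^\infty
\hookrightarrow B^0_{\infty,\infty}$. Under {\bf (A1)}, one has $B^{s-1}_{p,r}\hookrightarrow B^0_{\infty,1}$.

\begin{lemma}
Let $u\in L^2$ be divergence-free and $\omega=\curl u$. Let $\sigma\in\R$, $p\in[2,\infty]$, $r\in[1,\infty]$ and
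$\veps>0$. Then
\begin{align}
\|u\|_{B^{\sigma+1}_{p,r}}&\lesssim\|u\|_{L^2}+\|\omega\|_{B^\sigma_{p,r}}\,,\label{eq:BS}\\
\|u\|_F&\le C_\veps\|u\|_{L^2}+\veps\|\omega\|_F\qquad\mbox{for }F=L^\infty\mbox{ or }F=B^\sigma_{p,r}\,.\label{eq:absorb}
\end{align}
\end{lemma}

\begin{proof}
Since $\Delta u=\nabla^\perp\omega$, we have $\|\Delta_ju\|_{L^p}\lesssim2^{-j}\|\Delta_j\omega\|_{L^p}$ for $j\ge0$.
Since $p\ge2$, we also have $\|\Delta_ju\|_{L^p}\lesssim2^j\|u\|_{L^2}$ for $j\ge-1$.
Use the first bound for $j\ge J$ and the second for $j<J$. The choice $J=0$ gives \eqref{eq:BS}.
A general $J\geq0$ gives $\|u\|_F\le C_J\|u\|_{L^2}+C2^{-J}\|\omega\|_F$, whence \eqref{eq:absorb}.
\end{proof}

\subsection{Products and composition}

We need two product laws:
\begin{align}
\|fg\|_{B^\sigma_{p,r}}&\lesssim\|f\|_{L^\infty}\|g\|_{B^\sigma_{p,r}}+\|g\|_{L^\infty}\|f\|_{B^\sigma_{p,r}}
\qquad(\sigma>0)\,,\label{eq:tame}\\
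\|fg\|_{B^0_{\infty,1}}&\lesssim\|f\|_{B^1_{\infty,\infty}}\|g\|_{B^0_{\infty,1}}\,.\label{eq:mult}
\end{align}
The first is \cite[Corollary 2.86]{BCD}. For the second, write Bony's decomposition
$fg=\mathcal T_fg+\mathcal T_gf+\mathcal R(f,g)$. By \cite[Theorems 2.82 and 2.85]{BCD},
\[
\|\mathcal T_fg\|_{B^0_{\infty,1}}\lesssim\|f\|_{L^\infty}\|g\|_{B^0_{\infty,1}}\,,\qquad
\|\mathcal T_gf+\mathcal R(f,g)\|_{B^1_{\infty,\infty}}\lesssim\|f\|_{B^1_{\infty,\infty}}\|g\|_{L^\infty}\,,
\]
and the embeddings above give \eqref{eq:mult}.

Next, let $s>0$, let $\Phi$ be smooth on an open interval, and let $a$ take its values in a fixed compact subset of that
interval. Then $\|\nabla\Phi(a)\|_{B^{s-1}_{p,r}}\lesssim\|\nabla a\|_{B^{s-1}_{p,r}}$, see \cite[Proposition 3]{DF}.
Taking $\Phi=\log$ and $\Phi=\exp$, we get, whenever $\rho_*\le\rho\le\rho^*$,
\begin{equation}\label{eq:comp}
\|\nabla\rho\|_{B^{s-1}_{p,r}}\lesssim\|\nabla\log\rho\|_{B^{s-1}_{p,r}}\lesssim\|\nabla\rho\|_{B^{s-1}_{p,r}}\,.
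\end{equation}

\subsection{Linear transport equations}

Let $u\in L^\infty([0,t];W^{1,\infty})$ be divergence-free, let $U$ be given by \eqref{eq:U}, and let $f$ be a bounded
weak solution of
\[
\p_tf+u\cdot\nabla f=g\,,\qquad f_{|t=0}=f_0\,.
\]
Such a solution is unique, and is obtained by integrating along the measure-preserving flow of $u$. Thus
\begin{equation}\label{eq:Lp}
\|f(t)\|_{L^p}\le\|f_0\|_{L^p}+\int_0^t\|g\|_{L^p}\dd\tau\qquad(1\le p\le\infty)\,.
\end{equation}
The estimate of Vishik \cite{V} and Hmidi and Keraani \cite{HK} (see \cite[Theorem 3.18]{BCD}) states that
\begin{equation}\label{eq:Vishik}
\|f(t)\|_{B^0_{\infty,1}}\lesssim U(t)\Big(\|f_0\|_{B^0_{\infty,1}}+\int_0^t\|g\|_{B^0_{\infty,1}}\dd\tau\Big)\,.
\end{equation}
For positive regularity we use a variant of the usual commutator estimate \cite[Lemma 2.100]{BCD}, in which no
derivative of $f$ is measured in $L^\infty$. We include its proof.

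\begin{lemma}\label{l:transport}
Let $\sigma>0$ and $E=B^\sigma_{p,r}$. Assume in addition that $f\in L^\infty([0,t];E)$, $g\in L^1([0,t];E)$ and
$u\in L^\infty([0,t];B^{\sigma+1}_{p,r})$. Then
\[
\|f(t)\|_E\le\|f_0\|_E+C\int_0^t\Big(\|g\|_E+\|\nabla u\|_{L^\infty}\|f\|_E
+\|f\|_{L^\infty}\|u\|_{B^{\sigma+1}_{p,r}}\Big)\dd\tau\,.
\]
\end{lemma}

\begin{proof}
With $u_j=S_{j-2}u$, spectral localisation gives
\[
(\p_t+u_j\cdot\nabla)\Delta_jf=\Delta_jg-\sum_{|k-j|\le3}[\Delta_j,u_j]\cdot\nabla\Delta_kf
-\Delta_j\dive\big((u-u_j)f\big)\,.
\]
Writing $\Delta_j$ as a convolution, we see that $[\Delta_j,u_j]$ has norm at most $C2^{-j}\|\nabla u\|_{L^\infty}$ on $L^p$.
By Bernstein's inequality, the $L^p$ norm of the last two terms, multiplied by $2^{j\sigma}$, is then at most
\[
C\|\nabla u\|_{L^\infty}\sum_{|k-j|\le3}2^{k\sigma}\|\Delta_kf\|_{L^p}
+C\|f\|_{L^\infty}\sum_{k\ge j-2}2^{(j-k)(\sigma+1)}\,2^{k(\sigma+1)}\|\Delta_ku\|_{L^p}\,.
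\]
Apply \eqref{eq:Lp} to $\Delta_jf$ and take the $\ell^r$ norm, using the inequalities of Minkowski and Young.
\end{proof}

\section{Uniform bounds and the subcritical case}\label{s:sub}

From now on, the hypotheses of Theorem \ref{th:cont} are in force. Subsections \ref{ss:system} to \ref{ss:high}
apply to both cases.

\subsection{The equations for $Y$ and $\zeta$}\label{ss:system}

Let us check \eqref{eq:S}. By Theorem \ref{th:local} and \eqref{eq:E}, the functions $\rho$, $1/\rho$ and $u$ are
bounded and Lipschitz in $(t,x)$ on $[0,T']\times\R^2$ for every $T'<T$. This justifies the following computations in the
sense of distributions.

We have $0=D_t\log\rho=\p_t\log\rho+u^1Y^2-u^2Y^1$. Applying $\nabla^\perp$ gives
$\p_tY+\sum_k\p_k(u^kY-Y^ku)=0$. As $\dive Y=0$, this is the first equation in \eqref{eq:S}.

Next, set $m=\rho u$ and $\eta=\curl m=\rho\,\omega+X\cdot u$. Division by $\rho$ gives the third relation in \eqref{eq:S}.
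Moreover $D_tm=-\nabla\Pi$, and
\[
u\cdot\nabla m=\eta\,u^\perp+\sum_ku^k\nabla m^k
=\eta\,u^\perp+\tfrac12|u|^2\nabla\rho+\tfrac12\nabla\big(\rho|u|^2\big)\,.
\]
Since $\curl(\eta u^\perp)=\dive(\eta u)$ and $\curl(\frac12|u|^2\nabla\rho)=-u\cdot\p_Xu$, taking the curl yields
$D_t\eta=u\cdot\p_Xu$. Multiplying by $1/\rho$, which satisfies $D_t(1/\rho)=0$, we get the second equation in \eqref{eq:S}.

\subsection{A bound for the vorticity}

\begin{prop}\label{p:low}
The norms $\|u\|_{L^2}$, $\|Y\|_{L^\infty}$, $\|\zeta\|_{L^\infty}$, $\|\omega\|_{L^\infty}$,
$\|u\|_{B^1_{\infty,\infty}}$ and $\|1/\rho\|_{B^1_{\infty,\infty}}$ are bounded on $[0,T[\,$.
\end{prop}

\begin{proof}
As $u$ is orthogonal to $\nabla\Pi$ in $L^2$, the energy $\int\rho|u|^2\dd x$ is conserved. Hence
$\|u\|_{L^2}\lesssim1$. By \eqref{eq:hyp}, we have $\int_0^T\|\p_Yu\|_{L^\infty}\dd t\lesssim1$.
Let $M(t)=\sup_{[0,t]}\|u\|_{L^\infty}$, which is finite for $t<T$. From \eqref{eq:S} and \eqref{eq:Lp} we get in turn
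\[
\|Y(t)\|_{L^\infty}\lesssim1\,,\qquad\|\zeta(t)\|_{L^\infty}\lesssim1+M(t)\,,\qquad
\|\omega(t)\|_{L^\infty}\lesssim1+M(t)\,.
\]
Then \eqref{eq:absorb} gives $M(t)\le C_\veps+C\veps\,(1+M(t))$, and a small $\veps$ shows that $M$ is bounded.
So are $\zeta$ and $\omega$. The bound for $u$ in $B^1_{\infty,\infty}$ follows from \eqref{eq:BS},
and the one for $1/\rho$ from $|\nabla(1/\rho)|=|Y|/\rho$.
\end{proof}

\subsection{Propagation of the higher norms}\label{ss:high}

\begin{prop}\label{p:high}
If $s>1$, then $\|\nabla\rho(t)\|_{B^{s-1}_{p,r}}+\|u(t)\|_{B^s_{p,r}}\lesssim e^{CU(t)}$ on $[0,T[\,$.
\end{prop}

\begin{proof}
Let $E=B^{s-1}_{p,r}$ and $N=1+\|Y\|_E+\|\zeta\|_E$. By Theorem \ref{th:local}, \eqref{eq:comp} and \eqref{eq:tame},
$N$ is locally bounded on $[0,T[\,$. Recall that $Y$, $\zeta$ and $u$ are uniformly bounded, by Proposition \ref{p:low}.

From $\omega=\zeta-Y\cdot u$ and \eqref{eq:tame} we get $\|\omega\|_E\lesssim N+\|u\|_E$.
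The last term is absorbed by \eqref{eq:absorb}, so $\|\omega\|_E\lesssim N$. By \eqref{eq:BS} and \eqref{eq:comp},
\begin{equation}\label{eq:N}
\|\nabla\rho\|_E+\|u\|_{B^s_{p,r}}\lesssim N\,.
\end{equation}
Using \eqref{eq:tame} twice more, we bound the source terms in \eqref{eq:S}:
\begin{align*}
\|\p_Yu\|_E&\lesssim\|\nabla u\|_E+\|\nabla u\|_{L^\infty}\|Y\|_E\lesssim\big(1+\|\nabla u\|_{L^\infty}\big)N\,,\\
\|u\cdot\p_Yu\|_E&\lesssim\|\p_Yu\|_E+\|\nabla u\|_{L^\infty}\|u\|_E\lesssim\big(1+\|\nabla u\|_{L^\infty}\big)N\,.
\end{align*}
Lemma \ref{l:transport}, applied to $Y$ and to $\zeta$, now gives
\[
N(t)\le N(0)+C\int_0^t\big(1+\|\nabla u\|_{L^\infty}\big)N\dd\tau\,.
\]
Gr\"onwall's lemma and \eqref{eq:N} conclude the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:cont} in the subcritical case}

Here $\delta:=s-1-2/p$ is positive. For every integer $J\ge1$, Bernstein's inequality and
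Propositions \ref{p:low} and \ref{p:high} give
\[
U'\le\sum_{j\ge-1}\|\nabla\Delta_ju\|_{L^\infty}
\lesssim J\,\|u\|_{B^1_{\infty,\infty}}+2^{-\delta J}\|u\|_{B^s_{p,r}}
\lesssim J+2^{-\delta J}e^{CU}\,.
\]
Choosing the least $J\geq1$ such that $2^{\delta J}\ge e^{CU}$, we find $U'\lesssim U$. Thus $U$ is bounded on $[0,T[\,$.
By Propositions \ref{p:low} and \ref{p:high}, so is $\|\nabla\rho\|_{B^{s-1}_{p,r}}+\|u\|_{L^2\cap B^s_{p,r}}$,
and Theorem \ref{th:local} gives $T<T^*$. \qed

\section{The critical case: end of the proof of Theorem \ref{th:cont}}\label{s:crit}

Now $Z=B^0_{\infty,1}$. By Proposition \ref{p:low} and \eqref{eq:mult}, multiplication by $1/\rho$ and by the components
of $u$ is bounded on $Z$, uniformly on $[0,T[\,$. In particular, $Y=X/\rho$ and $\zeta=\omega+Y\cdot u$ belong to $Z$ at
time $0$, and
\[
\int_0^T\Big(\|\p_Yu\|_Z+\|u\cdot\p_Yu\|_Z\Big)\dd t\lesssim\int_0^T\|\p_Xu\|_Z\dd t=K\,.
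\]
Applying \eqref{eq:Vishik} to the two transport equations in \eqref{eq:S}, we obtain $\|Y\|_Z+\|\zeta\|_Z\lesssim U$.
The same multiplier property gives $\|\omega\|_Z=\|\zeta-Y\cdot u\|_Z\lesssim U$ and
$\|\nabla\rho\|_Z=\|\rho Y\|_Z\lesssim U$, since $\rho$, like $1/\rho$, is bounded in $W^{1,\infty}$.
By \eqref{eq:BS}, it follows that
\begin{equation}\label{eq:crit}
\|\nabla\rho\|_{B^0_{\infty,1}}+\|u\|_{B^1_{\infty,1}}\lesssim U\,.
\end{equation}
Hence $U'=\|\nabla u\|_{L^\infty}\lesssim U$, and $U$ is bounded on $[0,T[\,$.

If $p=\infty$, then $(s,r)=(1,1)$, and \eqref{eq:crit} bounds $\|\nabla\rho\|_{B^{s-1}_{p,r}}+\|u\|_{B^s_{p,r}}$.
If $p<\infty$, then $s>1$, and this bound comes from Proposition \ref{p:high}.
In both cases $\|u\|_{L^2}$ is bounded by Proposition \ref{p:low}, so Theorem \ref{th:local} gives $T<T^*$.
This completes the proof of Theorem \ref{th:cont}, and with it that of Theorem \ref{th:main}. \qed

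{\small
\begin{thebibliography}{99}

\bibitem{BLS} H. Bae, W. Lee, J. Shin:
{\it A blow-up criterion for the inhomogeneous incompressible Euler equations}.
Nonlinear Anal., {\bf 196} (2020), 111774.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin:
{\it ``Fourier analysis and nonlinear partial differential equations''}.
Grundlehren Math. Wiss., 343, Springer, Heidelberg, 2011.

\bibitem{BKM} J. T. Beale, T. Kato, A. Majda:
{\it Remarks on the breakdown of smooth solutions for the 3-D Euler equations}.
Comm. Math. Phys., {\bf 94} (1984), 61--66.

\bibitem{BF} M. Bravin, F. Fanelli:
{\it Global existence for non-homogeneous incompressible inviscid fluids in presence of Ekman pumping}.
Commun. Contemp. Math. (accepted 2025), arXiv:2402.12592.

\bibitem{D} R. Danchin:
{\it On the well-posedness of the incompressible density-dependent Euler equations in the $L^p$ framework}.
J. Differential Equations, {\bf 248} (2010), 2130--2170.

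\bibitem{DF} R. Danchin, F. Fanelli:
{\it The well-posedness issue for the density-dependent Euler equations in endpoint Besov spaces}.
J. Math. Pures Appl. (9), {\bf 96} (2011), 253--278. Numbering as in arXiv:1305.1129.

\bibitem{F} F. Fanelli:
{\it Geometric blow-up criteria for the non-homogeneous incompressible Euler equations in 2-D}.
arXiv:2502.10024 (2025).

\bibitem{F2} F. Fanelli:
{\it Yudovich theory under geometric regularity for density-dependent incompressible fluids}.
arXiv:2506.23365 (2025).

\bibitem{FGS} F. Fanelli, R. Granero-Belinch\'on, S. Scrobogna:
{\it Well-posedness theory for non-homogeneous incompressible fluids with odd viscosity}.
J. Math. Pures Appl. (9), {\bf 187} (2024), 58--137.

\bibitem{HK} T. Hmidi, S. Keraani:
{\it Incompressible viscous flows in borderline Besov spaces}.
Arch. Ration. Mech. Anal., {\bf 189} (2008), 283--300.

\bibitem{P} A. Pan:
{\it Remarks on lifespan and continuation criteria of two dimensional incompressible fluid models}.
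arXiv:2604.15721 (2026).

\bibitem{V} M. Vishik:
{\it Hydrodynamics in Besov spaces}.
Arch. Ration. Mech. Anal., {\bf 145} (1998), 197--214.

\bibitem{Blow}
{\it Finite-time blow-up of smooth solutions to the two-dimensional inhomogeneous incompressible Euler equations}.
Preprint, arXiv:2612.20340 (2026).

\end{thebibliography}
}

\end{document}
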